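# Uniqueness and non-degeneracy of Ostrovsky ground states at every speed, and stability of normalized waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the equation $(u_t-u_{xxx}-(u^p)_x)_x=u$, with any integer $p\ge2$, we prove that the ground state of each speed $\omega<2$ is unique up to symmetries, non-degenerate, and analytic in $\omega$. For $p=2,3,4$ we deduce that each individual energy minimizer of fixed mass is orbitally stable, and that the minimizer is unique outside a discrete set of masses. For all real $1<p<5$ we remove the extra hypothesis from the spectral stability theorem of Posukhovskyi and Stefanov, and we find the mass threshold for existence.

## 1. Introduction

Consider
$$(u_t-u_{xxx}-f(u)_x)_x=u,\tag{1}$$
where $p>1$ and either $f(s)=|s|^p$ (the *even case*) or $f(s)=|s|^{p-1}s$ (the *odd case*). This includes every integer power $f(s)=s^p$. The physical models are the Ostrovsky equation, $f=s^2$, and the regularized short pulse equation, $f=s^3$.

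The energy space is $X=H^1\cap\dot H^{-1}=\{v':v\in H^2(\mathbb R;\mathbb R)\}$. For $w=v'\in X$, write $\partial^{-1}w=v$ and
$$M(w)=\int w^2,\qquad N(w)=\int wf(w),\qquad E(w)=\frac12\int (w'^2+v^2)-\frac{N(w)}{p+1}.$$

A *wave* of speed $\omega<2$ is a nonzero critical point $\phi\in X$ of $S_\omega=E-\frac\omega2M$, that is, a solution of
$$-\phi''-\partial^{-2}\phi-\omega\phi=f(\phi).\tag{2}$$
Then $\phi(x-\omega t)$ solves (1). A *ground state* is a wave with the least value of $S_\omega$. A *normalized wave* of mass $\lambda>0$ is a minimizer of $E$ on $\{M=\lambda\}$. We denote the set of these minimizers by $\mathcal M_\lambda$.

The linearized operator is $L=-\partial^2-\partial^{-2}-\omega-f'(\phi)$. Its bilinear form $B$ satisfies
$$B(h,h)=\int v''^2+v^2-\big(\omega+f'(\phi)\big)v'^2,\qquad h=v'\in X.\tag{3}$$
The wave is *non-degenerate* if $\ker L=\mathbb R\phi'$. It is *spectrally stable* if $\partial_xL$ has no eigenvalue off the imaginary axis.

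A set $O\subset X$ is *stable* if for each $\varepsilon>0$ there is $\delta>0$ with the following property: every solution $u\in C([0,t_*);X)$ that conserves $E$ and $M$ and starts within $\delta$ of $O$ stays within $\varepsilon$ of $O$. A wave is *orbitally stable* if the set of its translates is stable. For $f=s^2$, the Cauchy problem is globally well-posed in $X$ [LM].

### Previous results

* Ground states exist for all $\omega<2$, by Liu–Varlamov [LV] and Levandosky–Liu [LL]. The *set* of ground states is stable under a convexity condition on the least action [LL, Le].
* For $p=2$, orbital stability is known for weak rotation, which here means large negative $\omega$ (Liu [Li], Liu–Ohta [LO]).
* For $p=2$, Zhang and Liu [ZL] proved symmetry and uniqueness of left-moving solitary waves by a sliding method.
* Posukhovskyi and Stefanov [PS] constructed normalized waves of every mass, for $p<3$ in the even case and $p<5$ in the odd case. They proved *weak* non-degeneracy, $\phi\perp\ker L$. They proved spectral stability *assuming* $\langle L^{-1}\phi,\phi\rangle\ne0$. They note that uniqueness is a hard problem and that non-degeneracy is expected generically.
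* Han and Gao [HG] extended the approach of [PS] to combinations of the two nonlinearities. Their conclusions are again weak non-degeneracy and spectral stability.

To my knowledge, uniqueness and non-degeneracy for all speeds, and orbital stability of individual normalized waves for all masses, were not known for any $p$.

### New results

**Theorem A.** *Let $f(s)=s^p$ with an integer $p\ge2$, and let $\omega<2$.*

1. *There is exactly one wave $\phi_\omega$ with nonnegative Fourier transform. It is even, and $\hat\phi_\omega(\xi)>0$ for $\xi\neq0$.*
2. *The ground states are exactly the translates of $\phi_\omega$ and, if $p$ is odd, of $-\phi_\omega$.*
3. *$L$ has Morse index one and $\ker L=\mathbb R\phi_\omega'$.*
4. *The map $\omega\mapsto\phi_\omega$ is real analytic from $(-\infty,2)$ to $X$.*

The next theorem allows real $p$. It involves a threshold $\lambda_*\in[0,\infty)$, defined in (12). Call $\lambda$ *admissible* if $\lambda>\lambda_*$, or if $\lambda=\lambda_*$ and we are in the even case with $p>3$.

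**Theorem B.** *Let $1<p<5$, in either case.*

1. *We have $\lambda_*>0$ if and only if $f=|s|^p$ with $p\ge3$.*
2. *$\mathcal M_\lambda$ is empty for $0<\lambda<\lambda_*$. For admissible $\lambda$ it is nonempty, compact modulo translations, and stable.*
3. *Every normalized wave has speed $\omega<2$ and is spectrally stable, with no further hypothesis.*

**Theorem C.** *Let $f(s)=s^p$ with $p\in\{2,3,4\}$, and let $\lambda$ be admissible. (For $p=2,3$ this means any $\lambda>0$.)*

1. *Up to translation and sign, $\mathcal M_\lambda$ consists of finitely many of the waves $\phi_\omega$. Each normalized wave is non-degenerate and orbitally stable.*
2. *In any compact interval of admissible masses, all but finitely many $\lambda$ have the following property: the normalized wave is unique up to translation (and sign, if $p=3$), and $\langle L^{-1}\phi,\phi\rangle<0$.*

Three questions are not settled here. I do not prove Theorem A when $f$ is not an integer power. I do not decide existence at the single mass $\lambda_*$ for $f=|s|^3$. I also do not answer the question in [PS] of whether every speed is the speed of a normalized wave.

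### Method and credit

For $|\omega|<2$ the characteristic roots of (2) at zero are complex, and the usual maximum principle and Sturm arguments are unavailable. The proof of Theorem A has three steps.

* If $\hat\phi\ge0$, then $B$ on odd functions is the integral of a square.
* A reflection transfers this positivity to even functions that vanish at the origin. Hence *every* wave with $\hat\phi\ge0$ is non-degenerate and has index one.
* All such waves are therefore attractors of a gradient flow on a connected set, so there is only one.

Replacing $\hat w$ by $|\hat w|$, and recovering the phase in the equality case, follows Lenzmann–Sok [LS] and Bugiera–Lenzmann–Sok [BLS]. The paper [LS] suggests that positive definiteness might lead to uniqueness. Fourier positivity was used in stability theory by Albert [Al], under a total positivity hypothesis that we do not need.

Theorem B uses the Cazenave–Lions method [CL], a standard energy argument, and a variant of the test functions in [PS]. Similar mass thresholds occur for the biharmonic NLS [FJMM].

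## 2. Preliminaries

If $\phi=v'$ is a wave, then $v''''+\omega v''+v+f(v')'=0$. Since $f(v')\in H^1$, we get $v\in H^4$ and $\phi'\in X$. Multiplying this equation by $h\in X$ and integrating by parts gives
$$B(\phi',h)=0\qquad\text{for all }h\in X.\tag{4}$$

Normalize the Fourier transform by $w(x)=\int\hat w(\xi)e^{ix\xi}d\xi$, so that $\widehat{gh}=\hat g*\hat h$. Fix $\omega<2$ and put
$$m(\xi)=\xi^2+\xi^{-2}-\omega,\qquad (g,h)=2\pi\int m\,\hat g\,\overline{\hat h},\qquad \|h\|^2=(h,h).$$
This is an equivalent norm on $X$, locally uniformly in $\omega$. Since $1/m\in L^1$, we have $\hat w\in L^1\cap L^2$ for $w\in X$. Weak convergence in $X$ implies locally uniform convergence.

Let $G:L^2\to X$ be the bounded Fourier multiplier $1/m$, so that $(Gg,h)=\int gh$.

**From here to the end of Section 4, $f(s)=s^p$ with an integer $p\ge2$.** Equation (2) becomes $\phi=G(\phi^p)$, or
$$m\hat\phi=\hat\phi^{*p}.\tag{5}$$
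Every wave satisfies $\|\phi\|^2=N(\phi)$, so $S_\omega(\phi)=\frac{p-1}{2(p+1)}\|\phi\|^2$. Its Fourier transform is continuous, because $\phi^p\in L^1$.

Let $X_e$ be the even subspace of $X$, and set
$$\mathcal C=\{w\in X:\hat w\ge0\}\subset X_e.$$
This is a closed convex cone, preserved by $w\mapsto G(w^p)$. For $w\in X$, define $w^\sharp\in\mathcal C$ by $\widehat{w^\sharp}=|\hat w|$.

Give the hyperplane $\Gamma=\{\xi_1+\dots+\xi_{p+1}=0\}$ the permutation-invariant measure $d\xi_1\cdots d\xi_p$. Then
$$N(w)=2\pi\int_\Gamma\prod_{j=1}^{p+1}\hat w(\xi_j),\qquad\text{and hence}\qquad |N(w)|\le N(w^\sharp).\tag{6}$$

**Lemma 1.** *If $\phi\in\mathcal C$ is a wave, then $\hat\phi(\xi)>0$ for all $\xi\ne0$.*

*Proof.* The symmetric set $U=\{\hat\phi>0\}\cup\{0\}$ contains an open interval $I$, with some centre $a$ and radius $\delta$. By (5), $U$ contains the sum of $\lceil p/2\rceil$ copies of $I$ and $\lfloor p/2\rfloor$ copies of $-I$. This sum is an interval of radius $p\delta$. Its centre is $0$ if $p$ is even and $a$ if $p$ is odd. Iterating gives $U=\mathbb R$. ∎

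**Lemma 2.** *Let $A$ be $\mathbb R$ or $\mathbb R/2\pi\mathbb Z$, and let $\theta:\mathbb R\setminus\{0\}\to A$ be continuous. If $\sum_j\theta(\xi_j)=0$ a.e. on $\Gamma$, then $\theta(\xi)=a\xi+b$, where $a\in\mathbb R$ and $(p+1)b=0$ in $A$.*

*Proof.* By continuity, the identity holds whenever all $\xi_j\ne0$. Taking $p-1$ of the coordinates equal to $-(\xi+\eta)/(p-1)$ shows that $\theta(\xi)+\theta(\eta)$ depends only on $\xi+\eta$, when this sum is nonzero. Hence
$$\theta(\xi+t)-\theta(\xi)=\theta(\eta+t)-\theta(\eta)\qquad\text{for }\xi,\eta\notin\{0,-t\},$$
first when $\xi+\eta+t\ne0$, and then in general by continuity. The common value is a continuous additive function of $t$, so it equals $at$. Thus $\theta(\xi)=a\xi+b$, and the hypothesis gives $(p+1)b=0$. ∎

## 3. Non-degeneracy

In this section $\phi$ is *any* wave in $\mathcal C$. No minimizing property is assumed.

We have $B(g,h)=(g-Kg,h)$, where $Kg=pG(\phi^{p-1}g)$. The operator $K$ is self-adjoint on $X$, and it is compact because $\phi$ vanishes at infinity. It preserves parity, and it satisfies $K\phi=p\phi$ and $K\phi'=\phi'$.

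Define a finite, permutation-invariant measure on $\Gamma$ by
$$d\mu=2\pi\prod_{j=1}^{p+1}\hat\phi(\xi_j)\,d\xi_1\cdots d\xi_p .$$
Its density is positive a.e. by Lemma 1. By (5), each one-dimensional marginal of $\mu$ is $2\pi m\hat\phi^2\,d\xi$.

**Lemma 3 (odd functions).** *If $h\in X$ is odd, then $B(h,h)\ge0$. Equality holds only for $h\in\mathbb R\phi'$.*

*Proof.* Write $\hat h=i\theta\hat\phi$, with $\theta$ real and odd. Then
$$\|h\|^2=\int\theta(\xi_1)^2\,d\mu,\qquad \int\phi^{p-1}h^2\,dx=-\int\theta(\xi_1)\theta(\xi_2)\,d\mu .$$
By permutation invariance,
$$B(h,h)=\int\big[\theta(\xi_1)^2+p\,\theta(\xi_1)\theta(\xi_2)\big]d\mu=\frac1{p+1}\int\Big(\sum_{j=1}^{p+1}\theta(\xi_j)\Big)^2d\mu\ge0.\tag{7}$$

Suppose $B(h,h)=0$. Since $I-K\ge0$ on odd functions, $h=Kh$. As $\phi^{p-1}h\in L^1$, the function $\hat h$ is continuous, so $\theta$ is continuous away from $0$. Now (7) and Lemma 2 give $\theta(\xi)=a\xi$, that is, $h=a\phi'$. ∎

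**Lemma 4 (reflection).** *If $h\in X_e$, $h\ne0$ and $h(0)=0$, then $B(h,h)>0$.*

*Proof.* The function $v=\partial^{-1}h\in H^2$ is odd, and $v(0)=v'(0)=0$. Therefore $\tilde v=\operatorname{sgn}(x)\,v$ belongs to $H^2$ and is even. Its derivative $\tilde h\in X$ is odd. The local formula (3) and Lemma 3 give
$$B(h,h)=B(\tilde h,\tilde h)\ge0.$$
If equality holds, then $\tilde h=c\phi'$, so $\tilde v=c\phi$. But $\tilde v(0)=0$, while $\phi(0)=\int\hat\phi>0$. Thus $c=0$ and $h=0$, a contradiction. ∎

**Proposition 5.** *There is $c>0$ such that $B(h,h)\ge c\|h\|^2$ whenever $(h,\phi)=(h,\phi')=0$. In particular, $L$ has Morse index one and kernel $\mathbb R\phi'$.*

*Proof.* We have $B(\phi,h)=(1-p)(\phi,h)$, so $B(\phi,\phi)<0$. Let $h\neq0$ be even with $(h,\phi)=0$, and put $t=h(0)/\phi(0)$. Lemma 4 applies to $h-t\phi$ and gives
$$0<B(h-t\phi,h-t\phi)=B(h,h)+t^2B(\phi,\phi)\le B(h,h).$$
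Together with Lemma 3, this shows that $I-K$ is strictly positive on the invariant subspace $\{\phi,\phi'\}^\perp$. Since $K$ is compact, $I-K$ is coercive there. ∎

## 4. Uniqueness

**Lemma 6 (rigidity).** *Let $\phi\in\mathcal C$ and $w\in X$ be waves of the same speed, with $|\hat w|\le\hat\phi$. Then $w=\sigma\phi(\cdot+a)$, where $a\in\mathbb R$, $\sigma=\pm1$ and $\sigma^{p+1}=1$.*

*Proof.* Put $g=|\hat w|$. By (5),
$$mg\le g^{*p}\le g*\hat\phi^{*(p-1)}.$$
Since $\hat\phi$ is even,
$$\int\big(g*\hat\phi^{*(p-1)}\big)\hat\phi=\int g\,\hat\phi^{*p}=\int mg\hat\phi<\infty .$$
As $\hat\phi>0$ a.e., both inequalities above are equalities a.e. Integrating the second one gives $\|g\|_{L^1}^p=\|g\|_{L^1}\|\hat\phi\|_{L^1}^{p-1}$. Since $0\le g\le\hat\phi$ and $g\neq0$, it follows that $g=\hat\phi$.

Write $\hat w=e^{i\theta}\hat\phi$, with $\theta:\mathbb R\setminus\{0\}\to\mathbb R/2\pi\mathbb Z$ continuous. We have $N(w)=\|w\|^2=\|\phi\|^2=N(\phi)$, so (6) gives
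$$\int\Big(1-\cos\sum_j\theta(\xi_j)\Big)d\mu=0 .$$
By Lemma 2, $w=e^{ib}\phi(\cdot+a)$ with $e^{i(p+1)b}=1$. Since $w$ is real, $e^{ib}=\pm1$. ∎

**Lemma 7 (compactness in the cone).** *Every bounded sequence $\phi_n\in\mathcal C$ with $\|\phi_n-G(\phi_n^p)\|\to0$ has a subsequence that converges in $X$.*

*Proof.* We pass to subsequences freely. Let $\phi_n\rightharpoonup\phi\in\mathcal C$. Then $\phi_n^p\rightharpoonup\phi^p$ in $L^2$, so $\phi=G(\phi^p)$. If $\phi_n\to\phi$ uniformly, then $\phi_n^p\to\phi^p$ in $L^2$, and hence $\phi_n\to\phi$ in $X$.

Otherwise there are $x_n$ with $|x_n|\to\infty$ and $|\phi_n(x_n)|\ge c>0$. Then $\phi_n(\cdot+x_n)\rightharpoonup w\neq 0$, and $w$ is a wave. For every $g\in L^2$,
$$\Big|\int\hat wg\Big|=\lim\Big|\int e^{ix_n\xi}\hat\phi_n\,g\Big|\le\lim\int\hat\phi_n|g|=\int\hat\phi\,|g| .$$
Thus $|\hat w|\le\hat\phi$, and in particular $\phi\ne0$. By Lemma 6, after adding a constant to $x_n$, we have $w=\sigma\phi$ with $\sigma=\pm1$. So $\phi_n(0)\to\phi(0)$ and $\phi_n(x_n)\to\sigma\phi(0)$.

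We now use Krein's inequality for positive definite functions. By Cauchy–Schwarz, for every $x$,
$$|\phi_n(x+x_n)-\sigma\phi_n(x)|^2\le\Big(\int|e^{ix_n\xi}-\sigma|\,\hat\phi_n\Big)^2\le2\phi_n(0)\big(\phi_n(0)-\sigma\phi_n(x_n)\big).$$
The right side tends to $0$. Hence $|\phi_n(kx_n)|\to\phi(0)>0$ for every fixed integer $k$. But once $|x_n|\ge1$, the Sobolev inequality on disjoint unit intervals gives
$$\sum_{k\in\mathbb Z}|\phi_n(kx_n)|^2\le C\|\phi_n\|_{H^1}^2 .$$
This contradicts boundedness. ∎

### Proof of Theorem A

**Step 1: a flow.** Let $\Sigma=\{w\in\mathcal C:\|w\|=1\}$. This set is nonempty. It is connected, because the segment between two of its points lies in $\mathcal C\setminus\{0\}$ and can be normalized. On $X_e$ consider
$$\dot w=V(w):=G(w^p)-N(w)\,w .\tag{8}$$
The field $V$ is smooth, and it is Lipschitz on bounded sets. Since $(V(w),w)=N(w)(1-\|w\|^2)$, solutions that start on the unit sphere stay on it and are global. Along them,
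$$\frac d{dt}N(w)=(p+1)\big(G(w^p),V(w)\big)=(p+1)\|V(w)\|^2.\tag{9}$$

The set $\Sigma$ is forward invariant. To see this, put $\alpha(t)=\exp\int_0^tN(w(s))\,ds$. Then $y=\alpha w$ solves $\dot y=\alpha^{1-p}G(y^p)$. The Picard iterates of this equation, with $\alpha$ regarded as given, preserve the closed convex cone $\mathcal C$.

The equilibria in $\Sigma$ correspond bijectively to the waves in $\mathcal C$, through $q=\phi/\|\phi\|$. Under this correspondence $N(q)=\|\phi\|^{1-p}$.

**Step 2: every equilibrium $q\in\Sigma$ is asymptotically stable.** Differentiating (8) gives
$$DV(q)h=N(q)\big[Kh-h-(p+1)(q,h)q\big].$$
This operator is self-adjoint on $X_e$. It maps $q$ to $-2N(q)q$, and by Proposition 5 it is at most $-cN(q)$ on the orthogonal complement of $q$. So $q$ is asymptotically stable, and its basin of attraction in $\Sigma$ is relatively open.

**Step 3: every orbit in $\Sigma$ converges.** By (6) and (9), $N(w(t))$ increases to a finite limit $\nu\ge0$. If $\nu=0$, then $N(w)$ and $V(w)$ vanish along the orbit. This forces $G(w^p)=0$, which is impossible. So $\nu>0$.

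By (9), there are $t_n\to\infty$ with $V(w(t_n))\to0$. Lemma 7 applies to $\nu^{-1/(p-1)}w(t_n)$. Hence a subsequence of $w(t_n)$ converges to an equilibrium in $\Sigma$. By Step 2, the whole orbit converges to it.

**Step 4: uniqueness in the cone.** The basins are disjoint, nonempty, open sets that cover the connected set $\Sigma$. So there is exactly one equilibrium $q$, and exactly one wave $\phi_\omega\in\mathcal C$. With Lemma 1 and Proposition 5, this proves parts 1 and 3.

**Step 5: ground states.** By (9), $q$ is the unique maximizer of $N$ on $\Sigma$. With (6), this gives the sharp inequality
$$N(w)\le N(w^\sharp)\le\|\phi_\omega\|^{1-p}\|w\|^{p+1}\qquad(w\in X).\tag{10}$$
If $w$ is a wave, then $N(w)=\|w\|^2$, so (10) gives $\|w\|\ge\|\phi_\omega\|$. Hence $\phi_\omega$ is a ground state, and so are its images under the symmetries.

Conversely, if $w$ is a ground state, then $\|w\|=\|\phi_\omega\|$ and equality holds throughout (10). So $w^\sharp=\phi_\omega$, and Lemma 6 proves part 2.

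**Step 6: analyticity.** The operator $G=G_\omega:L^2\to X$ depends analytically on $\omega$. The best constant in (10) is bounded above and below, locally in $\omega$, because the norms are locally uniformly equivalent. The same therefore holds for $\|\phi_\omega\|$.

If $\omega_n\to\omega$, it follows that $\phi_{\omega_n}-G_\omega(\phi_{\omega_n}^p)\to0$. Lemma 7 and uniqueness give $\phi_{\omega_n}\to\phi_\omega$. So the branch is continuous.

The map $(\omega,w)\mapsto w-G_\omega(w^p)$ is analytic. Its $w$-derivative at $\phi_\omega$ is $I-K$, which is invertible on $X_e$ by Proposition 5. The analytic implicit function theorem proves part 4. ∎

## 5. Normalized waves for real $p$

In this section $1<p<5$, in either case. For $w=v'\in X$ put
$$r=w'+v,\qquad T(w)=\int r^2=\int(w'^2+v^2)-2M(w).$$
The symbol of $T$ is $(\xi-\xi^{-1})^2$. Thus $T(w)>0$ for $w\ne0$, but $T$ can be arbitrarily small at fixed mass. Set
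$$\mathcal E=E-M=\frac T2-\frac N{p+1},\qquad e(\lambda)=\inf_{M=\lambda}\mathcal E .$$

**Lemma 8.** *For all $w\in X$,*
$$|N|\le M^{(p+3)/4}\,T^{(p-1)/4}.\tag{11}$$
*In the even case, if $M=1$, then also $|N|\le C\,T^{(p+1)/4}$.*

*Proof.* Let $\rho=v^2+w^2$. Then $\rho'=2wr$, so $\|\rho\|_\infty\le(MT)^{1/2}$. This gives (11).

For the second bound we may assume $T\le1$, since otherwise it follows from (11). Then $\int\rho\le T+3M\le4$. In polar coordinates $(a,b)=(R\sin\vartheta,R\cos\vartheta)$, define
$$\Phi(a,b)=R^{p+1}\int_0^\vartheta|\cos s|^p\cos s\,ds .$$
The integrand has mean zero, so $\Phi$ is a well-defined $C^1$ function on $\mathbb R^2$. It satisfies $|\nabla\Phi|\le CR^p$ and $b\Phi_a-a\Phi_b=|b|^pb$. Therefore
$$\frac d{dx}\Phi(v,w)=|w|^pw+r\,\Phi_b(v,w).$$
Integrating over $\mathbb R$ gives
$$|N|\le CT^{1/2}\Big(\int\rho^p\Big)^{1/2}\le CT^{1/2}\,T^{(p-1)/4}.\qquad∎$$

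By (11), $-\infty<e(\lambda)\le0$. Define
$$\kappa=\sup_{M(w)=1}\frac{N(w)}{T(w)},\qquad\lambda_*=\Big(\frac{p+1}{2\kappa}\Big)^{2/(p-1)},\tag{12}$$
with $\lambda_*=0$ if $\kappa=\infty$.

### Proof of Theorem B(1)

In the even case, Lemma 8 gives
$$N/T\le C\min\big(T^{(p-3)/4},\,T^{(p-5)/4}\big)\qquad\text{when }M=1.\tag{13}$$
So $\kappa<\infty$ if $p\ge3$.

For lower bounds, fix $0\le\chi\in C_c^\infty$ with $\chi\ne0$. Let $w_\delta$ be the derivative of $\chi(\delta x)\big(\sin x+\frac\delta2\sin2x\big)$. Its support has length $O(1/\delta)$, and uniformly in $x$,
$$w_\delta=\chi(\delta x)\cos x+\delta\big[\chi(\delta x)\cos2x+\chi'(\delta x)\sin x\big]+O(\delta^2),\qquad r=O(\delta).$$
Thus $M\asymp\delta^{-1}$ and $T=O(\delta)$. In the odd case $N\asymp\delta^{-1}$.

In the even case, Taylor expansion of the $C^2$ function $|s|^ps$ gives
$$N=\int\chi^{p+1}|\cos x|^p\cos x\,dx+(p+1)\delta\int\chi^p|\cos x|^p\big[\chi\cos2x+\chi'\sin x\big]dx+O(\delta),$$
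where $\chi$ and $\chi'$ are evaluated at $\delta x$. The function $|\cos x|^p\cos x$ has a bounded second primitive, so two integrations by parts show that the first term is $O(\delta)$. By periodic averaging, the second term tends to
$$\frac{2(p+1)}\pi\int_0^{\pi/4}(\cos^px-\sin^px)\cos2x\,dx\cdot\int\chi(y)^{p+1}dy>0 .$$

Since $\kappa\ge N/(TM^{(p-1)/2})$, for small $\delta$ we obtain $\kappa\ge c\,\delta^{(p-5)/2}$ in the odd case and $\kappa\ge c\,\delta^{(p-3)/2}$ in the even case. So $\kappa>0$ always, and $\kappa=\infty$ except in the even case with $p\ge3$. ∎

**Lemma 9.** *Suppose $M(w_n)\to\lambda>0$, $\mathcal E(w_n)\to e(\lambda)$ and $\liminf N(w_n)>0$. Then, after translations, a subsequence converges in $X$ to an element of $\mathcal M_\lambda$.*

*Proof.* The sequence is bounded by (11). Also $\|w_n\|_\infty\ge c>0$ for large $n$, because $N\le\|w\|_\infty^{p-1}M$. After translating and passing to a subsequence, $w_n\rightharpoonup w\ne0$. Put $z_n=w_n-w$.

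Each $F\in\{M,T,N\}$ satisfies $F(w_n)=F(w)+F(z_n)+o(1)$. For $M$ and $T$ this follows from weak convergence. For $N$, the error is at most $C\int|w||z_n|$, which tends to $0$.

Let $z\in X$ have mass $s\in(0,\lambda]$. Testing $e(\lambda)$ with $\pm(\lambda/s)^{1/2}z$, with the sign chosen so that $N\ge0$, gives
$$\mathcal E(z)\ge\frac s\lambda\,e(\lambda)+\Big[\Big(\frac\lambda s\Big)^{(p-1)/2}-1\Big]\frac{|N(z)|}{p+1}.$$
If $M(w)<\lambda$, apply this to $w$ and to $z_n$, and add. We get $e(\lambda)\ge e(\lambda)+c'\liminf N(w_n)$ for some $c'>0$, a contradiction.

Hence $M(w)=\lambda$, so $M(z_n)\to0$ and $N(z_n)\to0$. Finally, $e(\lambda)=\mathcal E(w)+\frac12T(z_n)+o(1)$ and $\mathcal E(w)\ge e(\lambda)$. Therefore $T(z_n)\to0$ and $w\in\mathcal M_\lambda$. ∎

### Proof of Theorem B(2)

For $M(w)=1$,
$$\mathcal E(\sqrt\lambda\,w)=\frac\lambda2\,T(w)\Big[1-\frac{2\lambda^{(p-1)/2}}{p+1}\,\frac{N(w)}{T(w)}\Big].$$

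* If $\lambda<\lambda_*$, this is always positive, while $e(\lambda)\le0$. So there is no minimizer.
* If $\lambda>\lambda_*$, then $e(\lambda)<0$. Since $N\ge-(p+1)\mathcal E$, Lemma 9 applies to every minimizing sequence.
* If $\lambda=\lambda_*$ is admissible, then $e(\lambda)=0$. Take any $w_n$ of mass one with $N(w_n)/T(w_n)\to\kappa$. By (13), $T(w_n)$ stays in a compact subset of $(0,\infty)$. So Lemma 9 applies to $\sqrt\lambda\,w_n$. This includes every sequence in $\mathcal M_\lambda$.

Thus, for admissible $\lambda$, the set $\mathcal M_\lambda$ is nonempty and compact modulo translations, and $N\ge c>0$ on it.

For stability, take $\varepsilon$ so small that $N\ge c/2$ within distance $\varepsilon$ of $\mathcal M_\lambda$. Suppose there are solutions $u_n$ and times $t_n$ with
$$\operatorname{dist}(u_n(0),\mathcal M_\lambda)\to0,\qquad\operatorname{dist}(u_n(t_n),\mathcal M_\lambda)=\varepsilon .$$
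By conservation of $E$ and $M$, Lemma 9 applies to $u_n(t_n)$. This contradicts the second relation. Since solutions are continuous in time, $\mathcal M_\lambda$ is stable. ∎

### Proof of Theorem B(3)

A minimizer $\phi$ solves (2) with a Lagrange multiplier $\omega$. Testing with $\phi$ gives
$$T+(2-\omega)M=N.\tag{14}$$
Since $\mathcal E(\phi)\le0$, we have $N\ge\frac{p+1}2T>T$. Hence $\omega<2$.

The functional $E$ is $C^2$ on $X$, so minimality gives $B\ge0$ on $Y=\{h:\int h\phi=0\}$. Complexify $X$ and $Y$, and extend $B$ to a Hermitian form.

Suppose $\partial_xLz=\zeta z$ with $\operatorname{Re}\zeta\ne0$, and put $y=\partial^{-1}z$. Then $Lz=\zeta y$, that is,
$$B(z,h)=\zeta\int y\bar h\qquad\text{for all }h\in X.\tag{15}$$
Taking $h=\phi'$ and using (4) shows that $z\in Y$.

Now take $h=z$. The left side of (15) is real, and $\int y\bar y'$ is purely imaginary. Since $\operatorname{Re}\zeta\ne0$, both vanish. By the Cauchy–Schwarz inequality for $B$ on $Y$, we get $B(z,h)=0$ for all $h\in Y$.

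So $\int y\bar h=0$ for all $h\in Y$. Since $X$ is dense in $L^2$, this means $y=c\phi$, and so $z=c\phi'$. Then (4) and (15) force $y=0$, and hence $z=0$. ∎

## 6. Proof of Theorem C

**Classification.** Let $w\in\mathcal M_\lambda$ have speed $\omega$. The function $w^\sharp$ has the same $M$ and $T$ as $w$. By (6), it is also a minimizer, with the same $N$. By (14), it has the same speed. Theorem A gives $w^\sharp=\phi_\omega$. By Lemma 6, $w$ is a translate of $\phi_\omega$ or, if $p$ is odd, of $-\phi_\omega$. In particular $w$ is non-degenerate.

**Finiteness.** Put
$$\Omega_\lambda=\{\omega:\phi_\omega\in\mathcal M_\lambda\},\qquad \ell(\omega)=M(\phi_\omega).$$
By Theorem B and (14), $\Omega_\lambda$ is a compact subset of $(-\infty,2)$. By Theorem A, $\ell$ is real analytic.

For any wave, (14) gives $T\le N$. Then (11) gives $N\le M^{(p+3)/(5-p)}$. Using (14) again,
$$2-\omega\le\ell(\omega)^{2(p-1)/(5-p)}.\tag{16}$$
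Letting $\omega\to-\infty$ shows that $\ell$ is not constant. Since $\ell=\lambda$ on the compact set $\Omega_\lambda$, this set is finite.

**Orbital stability.** The set $\mathcal M_\lambda$ is thus a finite union of translation orbits. Distinct orbits are at positive distance: the function $a\mapsto\|\phi-\psi(\cdot-a)\|_X$ is continuous and positive, and it has a positive limit as $|a|\to\infty$.

A solution that starts near one orbit stays near $\mathcal M_\lambda$, by Theorem B(2). By continuity in time, it stays near that same orbit. This proves part 1.

**Uniqueness outside a discrete set.** Let $d(\omega)=S_\omega(\phi_\omega)=\max_{t>0}S_\omega(t\phi_\omega)$. Choosing $t$ so that $M(t\phi_\omega)=\lambda$ gives
$$d(\omega)+\tfrac12\lambda\omega\ge\inf_{M=\lambda}E\qquad\text{for all }\omega<2,$$
with equality for $\omega\in\Omega_\lambda$. So each $\omega_i\in\Omega_{\lambda_i}$ minimizes $d(\omega)+\frac12\lambda_i\omega$. Comparing the values at $\omega_1$ and $\omega_2$, and adding, yields $(\lambda_1-\lambda_2)(\omega_1-\omega_2)\le0$. Since $\ell(\omega_i)=\lambda_i$, it follows that $\lambda_1<\lambda_2$ implies $\omega_1>\omega_2$.

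The intervals $J_\lambda=[\min\Omega_\lambda,\max\Omega_\lambda]$ are therefore pairwise disjoint. As $\lambda$ ranges over a compact interval of admissible masses, they stay in a compact subinterval of $(-\infty,2)$. There $\ell'$ has finitely many zeros. So, for all but finitely many of these $\lambda$, the derivative $\ell'$ has no zero on $J_\lambda$. By Rolle's theorem, $\Omega_\lambda$ is then a single point $\omega$.

For such $\lambda$, let $g=\partial_\omega\phi_\omega$. Differentiating (2) gives $B(g,h)=\int\phi_\omega h$ for all $h\in X$. Hence
$$\langle L^{-1}\phi_\omega,\phi_\omega\rangle=B(g,g)=\tfrac12\ell'(\omega)\ne0 .$$
Thus $X=\mathbb Rg\oplus Y$ is a $B$-orthogonal decomposition, and $B\ge0$ on $Y$. Since $B$ takes negative values, $B(g,g)<0$. This proves part 2. ∎

For $p=2,3$, inequality (16) shows that the speeds of these stable waves tend to $2$ as $\lambda\to0$. So Theorem C reaches the opposite end of the speed range from the weak-rotation results [Li, LO].

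## 7. A by-product

**Corollary D.** *Let $P<2$, and let $p\ge2$ be an integer. Theorem A also holds, with $P$ in place of $\omega$, for real solutions $\phi\in H^2(\mathbb R)$ of*
$$\phi''''+P\phi''+\phi=\phi^p .$$

This is the profile equation of the generalized Kawahara equation and, for odd $p$, of the one-dimensional biharmonic NLS. The classical uniqueness theorem of Amick and Toland [AT] requires $P\le-2$.

*Proof.* Take $X=H^2$ and $m(\xi)=\xi^4-P\xi^2+1$. Identity (4) follows by differentiating the equation. The rest of Sections 2–4 is unchanged, apart from the proof of Lemma 4.

For that lemma, let $h$ be even with $h(0)=0$. Then $h'(0)=0$ as well. So $\tilde h=\operatorname{sgn}(x)h$ is an odd element of $H^2$, and $B(h,h)=B(\tilde h,\tilde h)\ge0$. Equality forces $\tilde h=c\phi'$. Since $\tilde h'(0)=0$ and $\phi''(0)=-\int\xi^2\hat\phi<0$, we get $c=0$. ∎
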